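\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{loc}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CFK}{\mathit{CFK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Relations between torus knots in knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper determines all linear relations between torus knots up to local equivalence of their knot Floer complexes over $\F[U,V]$. Torus knots span a direct summand of the local equivalence group, with one basis element for each $p\geq 2$ and each pair of units $\pm q$ modulo $p$. As an application, the Feller--Krcatovich recursion for $\Upsilon(T_{p,p+q})$ holds at the level of local equivalence exactly when $q\equiv\pm1 \pmod p$.
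\end{abstract}
\maketitle

\section{Introduction}
Knot Floer homology \cite{OS04,Ras} assigns to a knot $K\subset S^3$ a bigraded chain complex $\CFK(K)$ over $\F[U,V]$. Concordant knots have \emph{locally equivalent} complexes \cite{Zem}; this relation is also known as stable equivalence \cite{Hom} and as $\nu^+$-equivalence \cite{KP}. The local equivalence classes $[K]$ form a quotient $\Cloc$ of the smooth concordance group $\cC$. The class $[K]$ determines the invariants $\tau$, $\varepsilon$, $\nu^+$, $\Upsilon$, $\Upsilon^2$ and $\varphi_j$, and the correction terms of all surgeries on $K$.

\vspace{1em}

In this paper we study the classes of torus knots. Nontrivial positive torus knots are linearly independent in $\cC$ \cite{Lit}, but not in $\Cloc$, where for instance $[T_{2,5}]=2[T_{2,3}]$.
\begin{question}\label{q}
Which linear combinations of torus knots vanish in $\Cloc$?
\end{question}
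Our main result is a complete answer. Recall that $T_{p,q}=T_{q,p}$ and that $T_{p,1}$ is the unknot. For coprime $p\geq2$ and $q\geq1$, put
\[E(p,q)=[T_{p,p+q}]-[T_{p,q}]\in\Cloc .\]
\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item If $q'\equiv\pm q\pmod p$, then $E(p,q)=E(p,q')$.
\item The classes $E(p,r)$ with $p\geq2$, $1\leq r\leq p/2$ and $\gcd(p,r)=1$ form a basis of the subgroup generated by torus knots. This subgroup is a direct summand of $\Cloc$.
\end{enumerate}
Every linear relation between torus knots in $\Cloc$ is an integer combination of the relations
\[[T_{p,p+q}]+[T_{p,q'}]=[T_{p,p+q'}]+[T_{p,q}],\qquad q'\equiv\pm q \pmod p.\]
\end{theorem}
The coordinates of a torus knot are thus read off from the Euclidean algorithm. For example, $[T_{5,8}]=E(5,2)+E(3,1)+E(2,1)$ and $[T_{5,7}]=E(5,2)+2E(2,1)$, so $T_{5,8}\# T_{2,5}$ is locally equivalent to $T_{5,7}\# T_{3,5}$.

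\vspace{1em}

Earlier work on Question \ref{q} goes in two directions. In the first, one finds relations by showing that a tensor product of staircases is equivalent to a single staircase. Hancock, Hom and Newman did this for the coarser $\varepsilon$-equivalence \cite{HHN}, and Kim, Krcatovich and Park gave a criterion for stable equivalence \cite{KKP}. These methods produce relations with $q\equiv\pm1 \pmod p$. Part (1) covers all residues, and its proof does not reduce either side to a staircase.

\vspace{1em}

The second direction starts from the formula
\[\Upsilon_{T_{p,p+q}}=\Upsilon_{T_{p,q}}+\Upsilon_{T_{p,p+1}}\]
of Feller and Krcatovich \cite{FK}. Using the secondary invariant $\Upsilon^2$ of Kim and Livingston \cite{KL}, Allen showed that the formula does not come from a local equivalence when $q=2$ and $p\geq5$ \cite{All}. Xu extended this to $2\leq q\leq p-2$, as Allen had conjectured \cite{Xu}. Since $[T_{p,p+1}]=E(p,1)$, Theorem \ref{thm:main} decides every case.
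\begin{corollary}
The knots $T_{p,p+q}$ and $T_{p,q}\# T_{p,p+1}$ have locally equivalent complexes if and only if $q\equiv\pm1\pmod p$.
\end{corollary}
Write $K_{p,r}=T_{p,p+r}\#-T_{p,r}\#-T_{p,p+1}$. Xu proved that the knots $K_{p,2}$ are independent \cite{Xu}, and Wang used $\varepsilon$ to prove the same for another subfamily \cite{Wan}. As $[K_{p,r}]=E(p,r)-E(p,1)$, projecting to the coordinates with $r\geq2$ gives the following.
\begin{corollary}
The knots $K_{p,r}$ with $2\leq r<p/2$ and $\gcd(p,r)=1$ form a basis of a direct summand of $\cC$ on which $\Upsilon$ vanishes.
\end{corollary}

\vspace{1em}

Part (1) is proved in Section \ref{sec:relations}, where we represent $-E(p,q)$ by a function on a rectangle and obtain local maps by folding the rectangle. Part (2) is proved in Section \ref{sec:independence} with a family of homomorphisms $\Phi_\rho$ on $\Cloc$. Like $\Upsilon^2$, they compare the filtrations on the two sides of a given slope. Unlike $\Upsilon^2$, they are additive. They are signed counts of arrows, modelled on the homomorphisms of Dai, Hom, Stoffregen and Truong \cite{DHST1,DHST2}.

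\section{Background}
Let $\F=\Z/2\Z$. The ring $\F[U,V]$ is bigraded by $\gr(U)=(-2,0)$ and $\gr(V)=(0,-2)$, and differentials have bidegree $(-1,-1)$. For $\ell=(\ell_1,\ell_2)\in\Z^2$ we write $z^\ell=U^{\ell_1}V^{\ell_2}$. The \emph{parity} of a homogeneous element is the parity of its first grading.
\begin{definition}
A \emph{rank one complex} is a finitely generated free bigraded complex over $\F[U,V]$ whose homology becomes free of rank one when $U$ and $V$ are inverted. A \emph{local map} is a grading preserving chain map that is an isomorphism on this localized homology. Two rank one complexes are \emph{locally equivalent} if there are local maps in both directions.
\end{definition}
The complex $\CFK(K)$ has rank one. Connected sum corresponds to tensor product and $\CFK(-K)$ is the dual $\CFK(K)^\vee$ \cite{OS04}. Concordant knots have locally equivalent complexes \cite[Theorem 1.5]{Zem}. Every complex is homotopy equivalent to a \emph{reduced} one, whose differential vanishes modulo $(U,V)$.

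\vspace{1em}

We next recall the complex of a torus knot. Let $S\subset\Z$ be the set of nonnegative integer combinations of $p$ and $q$, and let $g=(p-1)(q-1)/2$. For $x\in\R$, let $u_{p,q}(x)$ be the measure of $(S+[0,1])\cap(-\infty,x]$, and put
\[P(x)=P_{p,q}(x)=\big(u_{p,q}(x),\ u_{p,q}(x)+g-x\big).\]
Over $[n,n+1]$ the path $P$ moves by $(1,0)$ if $n\in S$ and by $(0,-1)$ otherwise. An integer $m$ is a \emph{valley} if $m\in S$ and $m-1\notin S$, and a \emph{peak} if $m\notin S$ and $m-1\in S$. These are the local minima and maxima of $P$ for the coordinatewise order on $\R^2$. They alternate, from the valley $0$ to the valley $2g$.
\begin{theorem}[\cite{OS05}, see also \cite{BL}]\label{thm:staircase}
The complex $\CFK(T_{p,q})$ is homotopy equivalent to the staircase with a generator $v_m$ of grading $-2P(m)$ for each valley and a generator $w_m$ of grading $(1,1)-2P(m)$ for each peak. Its differential is given by $\partial v_m=0$ and
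\[\partial w_m=z^{P(m)-P(m')}v_{m'}+z^{P(m)-P(m'')}v_{m''},\]
where $m'$ and $m''$ are the valleys adjacent to $m$.
\end{theorem}

\section{Preliminary observations}
Fix coprime $p\geq2$ and $q\geq1$. The observations of this section all come from the decomposition
\begin{equation}\label{eq:apery}
S=\bigsqcup_{j=0}^{p-1}\,(jq+p\Z_{\geq0}).
\end{equation}
For $k\in\Z$, let $\kappa$ be the integer in $[-1,p-1]$ closest to $k$, and define
\[N_k=\{jq \mid 0\leq j\leq\kappa\}+p\Z,\qquad J_k=[\kappa q-p+1,\ (\kappa+1)q],\qquad c_k=\sum_{j=0}^{\kappa}(k-j).\]
Consecutive intervals $J_k$ overlap, and $c_k$ does not depend on $q$. For $y\in\R$ and $0\leq b\leq p$, let $\nu_k(y,b)$ be the measure of $(N_k+[0,1])\cap[y,y+b]$. Note that $\nu_k(y,0)=0$ and $\nu_k(y,p)=c_{k+1}-c_k$. Finally, put
\[W(y,m)=u_{p,p+q}(y+m)-u_{p,q}(y).\]

\begin{observation}\label{obs:envelope}
For $k\in\Z$ and $0\leq b\leq p$ we have $W(y,kp+b)\leq c_k+\nu_k(y,b)$. Equality holds for $y\in J_k$.
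\end{observation}
\begin{proof}
Let $s(y)$ be the integral from $0$ to $y$ of the indicator function of $p\Z+[0,1]$. It is nondecreasing, vanishes on $[1-p,0]$, and satisfies $s(y+p)=s(y)+1$. Put $t_j=s(y-jq)$ and $\delta_j=s(y+b-jq)-t_j\in[0,1]$. Writing $t^+=\max(t,0)$, we obtain from \eqref{eq:apery} that
\[W(y,kp+b)=\sum_{j=0}^{p-1}\big((t_j+\delta_j+k-j)^+-t_j^+\big).\]
A term with $j\leq k$ is at most $\delta_j+k-j$, with equality if $y\geq jq-p+1$. A term with $j>k$ is at most $0$, with equality if $y\leq jq$. Since $\sum_{j=0}^\kappa\delta_j=\nu_k(y,b)$, the claim follows.
\end{proof}

\begin{observation}\label{obs:translate}
Replacing $q$ by $q'\equiv\pm q\pmod p$ replaces each $N_k$ by a translate.
\end{observation}
\begin{proof}
The set is unchanged if $q'\equiv q$, and it is translated by $-\kappa q$ if $q'\equiv-q$.
\end{proof}

\begin{observation}\label{obs:minima}
Let $0<\rho<1$, let $k$ be the integer with $k<\rho p\leq k+1$, and define $h(m)=u_{p,q}(m)-\rho m$ for $m\in\Z$. Every minimizer of $h$ is a valley. The minimizers lie in $[kq-p+1,kq]$ if $\rho p<k+1$, and in $J_k$ if $\rho p=k+1$. Moreover, $S$ and $N_k$ agree on $[kq-p+1,(k+1)q-1]$.
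\end{observation}
\begin{proof}
The first claim holds because $h(m+1)-h(m)$ is positive for $m\in S$ and negative otherwise. For the second, \eqref{eq:apery} gives
\[h(m+p)-h(m)=\#\{0\leq j<p \mid jq<m+p\}-\rho p.\]
This is negative for $m\leq kq-p$. If $\rho p<k+1$, it is positive for $m+p>kq$. If $\rho p=k+1$, it is positive for $m+p>(k+1)q$. The last claim is immediate from \eqref{eq:apery}.
\end{proof}

\section{Relations between torus knots}\label{sec:relations}
\subsection{Filtered pairs}
We describe complexes by sublevel sets, as is done in lattice cohomology \cite{Nem}.
\begin{definition}
A \emph{filtered pair} is a compact polyhedral pair $(X,A)$ with a piecewise linear map $Q\colon X\to\R^2$. For $d\in\Z^2$ let $X_d=\{Q\leq d\}$, using the coordinatewise order, and put
\[C(X,A)=\bigoplus_{d\in\Z^2}C_*(X_d,X_d\cap A;\F).\]
Here $C_*$ denotes singular chains. The variables $U$ and $V$ act by the inclusions of $X_d$ into $X_{d+(1,0)}$ and $X_{d+(0,1)}$. An $n$-chain in $X_d$ has grading $(n,n)-2d$.
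\end{definition}
A continuous map of pairs that does not increase $Q$ induces a grading preserving chain map over $\F[U,V]$. A bounded complex of free modules lifts through quasi-isomorphisms up to homotopy. Hence a zigzag between two such complexes whose backward arrows are quasi-isomorphisms is represented by a chain map.

\begin{lemma}\label{lem:model}
Let $Y=[-p-q,pq]$, let $M$ be a sufficiently large integer, and let
\[X=Y\times[-M,M],\qquad A=Y\times\{\pm M\},\]
\[Q(y,m)=\Big(-W(y,m),\ -W(y,m)+m-\tfrac{p(p-1)}{2}\Big).\]
Then $C(X,A)$ is quasi-isomorphic to $\CFK(T_{p,q})\otimes\CFK(T_{p,p+q})^\vee$ with its grading raised by $(1,1)$.
\end{lemma}
\begin{proof}
Write $P=P_{p,q}$ and $P'=P_{p,p+q}$, and let $g'=g+p(p-1)/2$ be the genus of $T_{p,p+q}$. In the coordinates $y$ and $x=y+m$ we have $Q=P(y)-P'(x)$.

Let $I=[-1,2g'+1]$. For large $M$, the rectangle $Z=\{y\in Y,\ x\in I\}$ lies in $X\setminus A$. Let $A_1$ be the closure of $X\setminus Z$. On $A_1$, moving $x$ away from $I$ does not increase $Q$, so each sublevel set of $A_1$ deformation retracts onto that of $A$. By excision, we may replace $(X,A)$ by $(Z,Y\times\partial I)$.

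Divide $Z$ into unit squares. Along each unit edge, one coordinate of $Q$ changes by $1$ and the other is constant. A sublevel set $Z_d$ therefore meets a square in the empty set, in a face, or in a triangle cut off by a diagonal. Pushing each such triangle onto its two legs retracts $Z_d$ onto the union of the cells it contains. So we may use cellular chains. These form a free complex in which a cell enters at the coordinatewise maximum of $Q$ over it. This maximum is additive on product cells, so we obtain the tensor product of the cellular complexes of $Y$, filtered by $P$, and of $(I,\partial I)$, filtered by $-P'$.

In either factor, every edge enters together with its higher endpoint. Cancelling such pairs leaves one vertex for each local minimum and one edge for each interior local maximum, joining the two adjacent minima. For $Y$ this is the staircase of Theorem \ref{thm:staircase}. For $(I,\partial I)$, the local maxima of $-P'$ are the valleys of $T_{p,p+q}$. Its local minima are the peaks and the two endpoints, and the endpoints are set to zero. This is the dual staircase with its homological degree raised by one.
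\end{proof}

\subsection{Folding}
The bound of Observation \ref{obs:envelope} is attained on $J_k$. The next lemma moves the whole line into $J_k$ without lowering the bound, in a way that is coherent in $b$. It relies on the reflection symmetry of the sets $N_k$.

\begin{definition}
Fix $k$. A continuous map $f\colon\R\to J_k$ is \emph{$b$-admissible} if $\nu_k(f(y),b)\geq\nu_k(y,b)$ for all $y$.
\end{definition}

\begin{lemma}\label{lem:fold}
For every $k$ there are a nondecreasing piecewise linear surjection $b\colon[0,1]\to[0,p]$ and a homotopy $f_\tau\colon\R\to J_k$ such that each $f_\tau$ is $b(\tau)$-admissible.
\end{lemma}
\begin{proof}
Write $N=N_k$, $J=J_k$ and $\nu=\nu_k$. If $k\leq-1$ or $k\geq p-1$, then $\nu$ does not depend on $y$ and a constant map works. Assume $0\leq k\leq p-2$, and let $e\in\{0,\dots,p-1\}$ be the residue of $kq$. After a translation by a multiple of $p$ we have $J=[e-p+1,e+q]$. The set $N$ is invariant under $n\mapsto e-n$, and for $n\in N$ we have
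\begin{equation}\label{eq:shift}
n\not\equiv e\ (\mathrm{mod}\ p)\ \Rightarrow\ n+q\in N,\qquad n\not\equiv0\ (\mathrm{mod}\ p)\ \Rightarrow\ n-q\in N.
\end{equation}
There are two cases.

\vspace{1em}

(1) \emph{$q$ divides $p-e$.} Then $k+(p-e)/q$ is a multiple of $p$ between $1$ and $2p-2$, so it equals $p$. Hence
\[\Z\setminus N=\{e+q,e+2q,\dots,p-q\}+p\Z.\]
In each period, consecutive elements of $\Z\setminus N$ differ by $q$, except for one larger difference $e+2q$. Choose $y_0\in J$ with $y_0\equiv1-q\pmod p$, so that $y_0$ is the first integer inside this larger gap. Among all sets of $b\leq p$ consecutive integers, the one starting at $y_0$ has the fewest elements outside $N$. Thus $\nu(y_0,b)\geq\nu(y,b)$ for integers $y$ and $b$. Both sides are affine on each triangle cut out by the lines $y\in\Z$, $b\in\Z$ and $y+b\in\Z$, so the inequality holds everywhere. The constant map $y_0$ is therefore $b$-admissible for all $b$.

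\vspace{1em}

(2) \emph{$q$ does not divide $p-e$.} By the \emph{fold} onto a closed interval we mean the retraction of $\R$ onto it that is invariant under the reflections in its two endpoints. Let $\pi_b$ be the fold onto
\[K_b=\Big[\frac{e+1-b}{2},\ \frac{e+1+p-b}{2}\Big].\]
The set $N+[0,1]$ is invariant under $x\mapsto e+1-x$ and $x\mapsto e+1+p-x$, so $\pi_b$ preserves $\nu(\cdot,b)$. The left end of $K_b$ is always at least $e+1-p$. The right end is at most $e+q$ provided that
\[b\geq b_0:=p-e+1-2q.\]
So $\pi_b$ is $b$-admissible for $b\geq b_0$, and we are done if $b_0\leq0$.

Suppose $b_0>0$, so that $p-e\geq2q$. Let $b_1$ be the least multiple of $q$ with $b_1\geq b_0$. Then $b_1\leq p-e-q$. We use $\pi_b$ for $b\geq b_1$, and we fold a second time for $b\leq b_1$.

By \eqref{eq:shift}, there is a $q$-periodic set $N'\subset\Z$ that agrees with $N$ on $[e+1,p-1]$. It is unique, because this interval contains at least $q$ integers. Hence it is invariant under $n\mapsto e+p-n$. Applying the second part of \eqref{eq:shift} repeatedly gives $N'\cap[1-q,p-1]\subset N$. Let $\nu'(y,b)$ be the measure of $(N'+[0,1])\cap[y,y+b]$, and put $L=[e+1-q,e+q]\subset J$. For $0\leq b\leq b_1$ the following hold.
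\begin{enumerate}
\item[(a)] If $y\in K_b$ and $y\geq e+1$, then $[y,y+b]\subset[e+1,p]$, so $\nu(y,b)=\nu'(y,b)$.
\item[(b)] If $y\in L$, then $[y,y+b]\subset[1-q,p]$, so $\nu(y,b)\geq\nu'(y,b)$.
\item[(c)] The function $\nu'(\cdot,b)$ is invariant under reflection in any point $y$ with $2y+b\in e+p+1+q\Z$. It is constant if $b\in q\Z$.
\end{enumerate}

Let $n\geq0$ satisfy $(n+1)q\leq b_1$. Choose the integer $\mu\equiv e+p+1\pmod q$ with
\[2e+2+(n+1)q\leq\mu\leq2e+1+(n+2)q.\]
The second inequality is strict, since $q$ does not divide $p-e$. For $nq\leq b\leq(n+1)q$ it follows that $e+1\leq(\mu-b)/2\leq e+q$. So the interval
\[\Big[\frac{\mu-b}{2}-q,\ \frac{\mu-b}{2}\Big]\]
contains $e+1$ and lies in $L$. Let $\pi'_b$ be the fold onto it. By (c), it preserves $\nu'(\cdot,b)$. Define
\[f_{n,b}(y)=\begin{cases}\pi_b(y)&\text{if }\pi_b(y)\leq e+1,\\ \pi'_b(\pi_b(y))&\text{if }\pi_b(y)\geq e+1.\end{cases}\]
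This is continuous in $(y,b)$ and takes values in $J$. It is $b$-admissible by (a) and (b).

At each positive multiple $b\leq b_1$ of $q$ we now have two maps, one from each adjacent range of $b$. They agree wherever $\pi_b(y)\leq e+1$. Elsewhere both take values in the interval $L$; for the map $\pi_{b_1}$ this is because $b_1\geq b_0$. Since $\nu'(\cdot,b)$ is constant, (a) and (b) show that the straight line homotopy between the two maps is $b$-admissible throughout. Inserting these homotopies, with $b(\tau)$ held constant during each, completes the proof.
\end{proof}

\subsection{The local maps}
We can now prove the first half of the main theorem.
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By symmetry in $q$ and $q'$, it suffices to construct a local map
\begin{equation}\label{eq:map}
\CFK(T_{p,q})\otimes\CFK(T_{p,p+q})^\vee\to\CFK(T_{p,q'})\otimes\CFK(T_{p,p+q'})^\vee.
\end{equation}
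In this proof, primes denote the objects defined with $q'$ in place of $q$. Take the pairs $(X,A)$ and $(X',A')$ of Lemma \ref{lem:model} with a common $M\in p\Z$. We claim that there are a nondecreasing piecewise linear surjection $m\colon[0,1]\to[-M,M]$ and a homotopy $F_\tau\colon Y\to Y'$ such that
\begin{equation}\label{eq:ineq}
W'(F_\tau(y),m(\tau))\geq W(y,m(\tau)).
\end{equation}

Consider first the range $m=kp+b$ with $0\leq b\leq p$. By Observation \ref{obs:translate}, there is $a_k$ with $\nu_k(y,b)=\nu'_k(y+a_k,b)$. Let $f_\tau$ be given by Lemma \ref{lem:fold} for $q'$ and $k$, and put $F_\tau(y)=f_\tau(y+a_k)\in J'_k\subset Y'$. With $b=b(\tau)$, Observation \ref{obs:envelope} gives
\[W(y,kp+b)\leq c_k+\nu'_k(y+a_k,b)\leq c_k+\nu'_k(F_\tau(y),b)=W'(F_\tau(y),kp+b).\]
At $m=kp$, the maps from the two adjacent ranges take values in the interval $J'_{k-1}\cup J'_k$. On this interval $W'(\cdot,kp)=c_k$, while $W(\cdot,kp)\leq c_k$ everywhere. So the straight line homotopy between the two maps satisfies \eqref{eq:ineq}. Concatenating all these homotopies proves the claim.

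Let $\widetilde X=Y\times[0,1]$ and $\widetilde A=Y\times\{0,1\}$, filtered by $Q(y,m(\tau))$. Consider the maps
\[(X,A)\longleftarrow(\widetilde X,\widetilde A)\longrightarrow(X',A')\]
that send $(y,\tau)$ to $(y,m(\tau))$ and to $(F_\tau(y),m(\tau))$. On each sublevel set, the left map is a surjection of compact polyhedra whose fibers are points or intervals, and it maps $\widetilde A$ homeomorphically onto $A$. It therefore induces a quasi-isomorphism. The right map does not increase the filtration, by \eqref{eq:ineq}. Lemma \ref{lem:model} now gives a grading preserving chain map \eqref{eq:map}.

Inverting $U$ and $V$ amounts to taking $d$ so large that the sublevel sets are the whole spaces. The projection to $([-M,M],\{\pm M\})$ is a homology isomorphism for all three pairs, and both maps commute with it. Hence \eqref{eq:map} is local.
\end{proof}

\section{Independence}\label{sec:independence}
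This section shows that there are no further relations. We attach a homomorphism on $\Cloc$ to any two orderings of the monomials, and then evaluate some of these homomorphisms on torus knots.

\subsection{Pairing structures}
We begin with linear algebra. Vector spaces are finite dimensional over $\F$ and graded by parity.
\begin{definition}
An \emph{alphabet} is a totally ordered set of \emph{letters}, with a fixed point free involution $a\mapsto\bar a$ defined on some subset. The remaining letters are \emph{free}. A \emph{pairing structure} on $H$ is a finite increasing filtration by graded subspaces, with its steps labelled by letters, together with mutually inverse odd isomorphisms between the subquotients $\Gr_aH$ and $\Gr_{\bar a}H$. A \emph{morphism} is an even filtered linear map that commutes with these isomorphisms.
\end{definition}
A homogeneous basis is \emph{adapted} if it splits the filtration and the isomorphisms send basis elements to basis elements. Each basis element then has a letter, and those whose letters are not free are matched in pairs. Adapted bases exist, and any one of them determines the structure.
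\begin{definition}
A \emph{double structure} is a space with two pairing structures, over disjoint alphabets. It is a \emph{string} if it has a basis $x_0,\dots,x_n$ adapted to both, such that each $x_i$ is matched with $x_{i+1}$ in exactly one of them and there are no other matched pairs.
\end{definition}
The next lemma is a special case of the classical decomposition into strings and bands \cite{GP,CB}, whose form for knot Floer complexes modulo $UV$ is given in \cite{DHST1,Pop}. We include a proof.
\begin{lemma}\label{lem:split}
Let $H$ be a double structure and $e$ a free letter with $\dim\Gr_eH=1$. Then $H$ has a direct summand that is a string in which $x_0$ has the letter $e$.
\end{lemma}
\begin{proof}
We induct on $\dim H$, over all alphabets. Say $e$ belongs to the first structure. Split both filtrations at once by a graded decomposition $H=\bigoplus H_{c,a}$, where $c$ and $a$ run over the two alphabets. Exactly one $H_{e,a}$ is nonzero. Let $x_0$ span it and let $H_1$ be the sum of the other pieces. If $a$ is free, then $x_0$ spans the required summand.

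Otherwise, let $d\colon\Gr_aH\to\Gr_{\bar a}H=\Gr_{\bar a}H_1$ be the given isomorphism. The space $\Gr_aH=\bigoplus_cH_{c,a}$ has the filtration
\[G_-=\bigoplus_{c<e}H_{c,a}\ \subset\ G_0=G_-\oplus\langle x_0\rangle\ \subset\ \Gr_aH.\]
Make $H_1$ into a double structure as follows. The first structure is the restricted one. In the second, split $a$ into two letters $a_-<a_+$ with subquotients $G_-$ and $\Gr_aH/G_0$. Split $\bar a$ into three letters $\bar a_-<e'<\bar a_+$ using $dG_-\subset dG_0$. Pair $a_\pm$ with $\bar a_\pm$ by means of $d$, and declare $e'$ free. By induction, $H_1=\Sigma_1\oplus H'$, where $\Sigma_1$ is a string whose first element $x_1$ has the letter $e'$.

Take the basis of $H$ consisting of $x_0$, the basis of $\Sigma_1$, and a basis of $H'$ adapted to its second structure. Define $d'\colon\Gr_aH\to\Gr_{\bar a}H$ by sending $x_0$ to $x_1$ and every other basis element to its partner. With $d'$ in place of $d$, the double structure $H$ is the direct sum of $H'$ and the string $\langle x_0\rangle\oplus\Sigma_1$.

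It remains to see that this replacement does not change $H$ up to isomorphism. We have $d^{-1}d'=1+\eta$, where $\eta$ strictly lowers the filtration $G_-\subset G_0\subset\Gr_aH$. Extend $\eta$ by zero on the remaining pieces of the decomposition. Then $1+\eta$ preserves both filtrations of $H$. It induces $d^{-1}d'$ on $\Gr_aH$ and the identity on every other subquotient of either filtration. It is the required isomorphism.
\end{proof}
The \emph{word} of a string starting with $e$ is $(a_0,\dots,a_n)$. Here $a_0$ is the letter of $x_0$ other than $e$, and $a_i$ is the letter of $x_i$ in the structure that does not match it with $x_{i-1}$. Only the last letter of the word is free.
\begin{lemma}\label{lem:rigid}
Let $\Sigma$ and $\Sigma'$ be strings starting with $e$, each with $\dim\Gr_e=1$, and let $f\colon\Sigma\to\Sigma'$ be a morphism that is nonzero on $\Gr_e$. If $a_j=a'_j$ for all $j<i$, then $x'_i$ occurs in $f(x_i)$ and $a'_i\leq a_i$. In particular, if there are such morphisms in both directions, then the two words are equal.
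\end{lemma}
\begin{proof}
By assumption $x'_0$ occurs in $f(x_0)$. If $x'_i$ occurs in $f(x_i)$, then $a'_i\leq a_i$ because $f$ is filtered. If in addition $a'_i=a_i$ is not free, then $x'_{i+1}$ occurs in $f(x_{i+1})$ because $f$ commutes with the pairing.
\end{proof}

\subsection{Homomorphisms}
A \emph{monomial order} is a translation invariant total order $\prec$ on $\Z^2$ in which $(1,0)$ and $(0,1)$ are positive. The monomials $z^\ell$ with $\ell\succeq0$ span a domain $\cO\supset\F[U,V]$. By \emph{reduction} we mean setting $z^\ell=0$ for all $\ell\succ0$.

We use the alphabet with one free letter $\infty$ and a pair of letters $\ell^-$, $\ell^+$ for each $\ell\succ0$, ordered by
\[\ell^-<m^-<\infty<m^+<\ell^+\qquad\text{for }\ell\prec m.\]
In an adapted basis $B$ of $H$, we draw a matched pair with letters $\ell^+$ and $\ell^-$ as an arrow $x\to y$ of \emph{length} $\ell$. Define a differential $\partial_B$ on $H\otimes\cO$ by $\partial_Bx=z^\ell y$ for each arrow, and by zero on the other basis elements.

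\begin{lemma}\label{lem:lift}
An even linear map $H\to H'$ is a morphism if and only if it is the reduction of an even chain map $(H\otimes\cO,\partial_B)\to(H'\otimes\cO,\partial_{B'})$.
\end{lemma}
\begin{proof}
We may assume that each basis is a single arrow or a single unmatched element. Chain maps can send sources to unmatched elements or targets, and unmatched elements to unmatched elements or targets, with arbitrary coefficients. They cannot send a target to an unmatched element or a source, or an unmatched element to a source. This agrees with the order of the letters.

The remaining components are $x\mapsto\alpha x'$ and $y\mapsto\beta y'$, for arrows $x\to y$ and $x'\to y'$ of lengths $\ell$ and $m$. They form a chain map when $\alpha z^m=\beta z^\ell$. The only resulting condition on the reductions is that $\beta$ reduces to $0$ if $\ell\prec m$, that $\alpha$ reduces to $0$ if $\ell\succ m$, and that the two reductions agree if $\ell=m$. This is the condition for a morphism.
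\end{proof}

\begin{lemma}\label{lem:normal}
Let $C$ be a reduced finitely generated free bigraded complex over $\F[U,V]$ or $\cO$, with reduction $\widehat C$. Over $\cO$, the complex $C$ is isomorphic to $(\widehat C\otimes\cO,\partial_B)$ for some bihomogeneous basis $B$ with arrows, by a graded isomorphism that reduces to the identity. The resulting pairing structure on $\widehat C$ depends only on $C$ and $\prec$.
\end{lemma}
\begin{proof}
In a bihomogeneous basis, the nonzero entries of $\partial$ are monomials. Choose an entry $z^\ell$ with $\ell$ least, say from $x$ to $y$. Replace $y$ by $z^{-\ell}\partial x$. Then add multiples of $x$ to the other basis elements to remove the new $y$ from their boundaries. Since $\partial^2=0$, the element $x$ occurs in no boundary. So the arrow $x\to y$ splits off, and we repeat. Uniqueness follows from Lemma \ref{lem:lift}.
\end{proof}

Given adapted bases of $H$ and $H'$, we define an adapted basis of $H\otimes H'$. The product of two unmatched elements is unmatched. The product of an arrow and an unmatched element is an arrow of the same length. Two arrows $x\to y$ and $x'\to y'$ of lengths $\ell\preceq m$ give two arrows of length $\ell$,
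\begin{equation}\label{eq:tensor}
x\otimes x'\to y\otimes x'+\delta_{\ell m}\,x\otimes y',\qquad x\otimes y'\to y\otimes y',
\end{equation}
and symmetrically if $\ell\succ m$. This is the reduction of a splitting of the tensor product of the two complexes, in which the first target is $y\otimes x'+z^{m-\ell}x\otimes y'$. By Lemma \ref{lem:lift}, the structure on $H\otimes H'$ therefore does not depend on the adapted bases chosen. For reduced complexes $C$ and $C'$, it is the structure that Lemma \ref{lem:normal} assigns to $C\otimes C'$.

\vspace{1em}

Now fix two monomial orders, with free letters $\infty_1$ and $\infty_2$. Say that a double structure has \emph{rank one} if $\Gr_{\infty_1}$ and $\Gr_{\infty_2}$ are both one dimensional. By Lemma \ref{lem:split}, it has a string summand starting with $\infty_1$, which must end with $\infty_2$. The word of this string is well defined by Lemma \ref{lem:rigid}. Its arrows from the second structure are those joining $x_{2i}$ and $x_{2i+1}$.
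\begin{definition}
For $H$ of rank one, let $\varphi(H)\in\Z[\Z^2]$ be the sum of $\pm[\ell]$ over the arrows of its string from the second structure. Here $\ell$ is the length of the arrow, and the sign is $+$ for $x_{2i+1}\to x_{2i}$ and $-$ for $x_{2i}\to x_{2i+1}$. For a reduced rank one complex $C$, let $\varphi(C)=\varphi(\widehat C)$, with the double structure given by Lemma \ref{lem:normal}.
\end{definition}
Dai, Hom, Stoffregen and Truong prove that counts of this kind are additive for complexes over their grid rings \cite{DHST1,DHST2}. In our setting there is the following direct argument.
\begin{proposition}\label{prop:hom}
The invariant $\varphi$ induces a homomorphism $\Cloc\to\Z[\Z^2]$.
\end{proposition}
\begin{proof}
Let $C$ and $C'$ be reduced and locally equivalent. Over the ring $\cO$ of the first order, the homology of each modulo torsion is freely generated by the unmatched element. The two local maps act on these generators by monomials $z^\ell$ and $z^{\ell'}$ with $\ell,\ell'\succeq0$. The gradings force $\ell+\ell'=0$, so $\ell=\ell'=0$. The reductions of the local maps are thus morphisms of double structures that are nonzero on $\Gr_{\infty_1}$. By Lemma \ref{lem:rigid}, the two strings have the same word.

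For additivity, it is enough to consider a tensor product $\Sigma\otimes\Sigma'$ of two strings, since the other summands of a tensor product have no free letters. Grade each string by the group $\Z[\Z^2]$ as follows. Put $x_0$ in degree $0$. Require arrows of the first structure to preserve the degree, and arrows of length $\ell$ in the second structure to lower it by $[\ell]$. Then the last element of $\Sigma$ has degree $\varphi(\Sigma)$.

Give $\Sigma\otimes\Sigma'$ the product grading. Its adapted bases are homogeneous and obey the same rule, because the sum in \eqref{eq:tensor} has two terms only when $\ell=m$. Its subquotient $\Gr_{\infty_1}$ lies in degree $0$, and $\Gr_{\infty_2}$ lies in degree $\varphi(\Sigma)+\varphi(\Sigma')$.

Let $\Sigma''$ be its string summand, graded in the same way, with inclusion $\iota$ and projection $\pi$. The degree zero components $\iota_0$ and $\pi_0$ are morphisms, and they are nonzero on $\Gr_{\infty_1}$. By Lemma \ref{lem:rigid}, the endomorphism $\pi_0\iota_0$ of $\Sigma''$ is nonzero on $\Gr_{\infty_2}$ as well, and so is $\iota_0$. Comparing degrees gives $\varphi(\Sigma'')=\varphi(\Sigma)+\varphi(\Sigma')$.
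\end{proof}

\begin{definition}
For $0<\rho<1$, the \emph{weight} of $\ell\in\Z^2$ is $(1-\rho)\ell_1+\rho\ell_2$. Order $\Z^2$ by weight, breaking ties by increasing $\ell_1-\ell_2$ for the first order and by decreasing $\ell_1-\ell_2$ for the second. Let $\Phi_\rho\colon\Cloc\to\Z[\Z^2]$ be the resulting homomorphism.
\end{definition}
\begin{lemma}\label{lem:finite}
For each knot $K$, we have $\Phi_\rho(K)=0$ for all but finitely many $\rho$.
\end{lemma}
\begin{proof}
The exponents compared in the proof of Lemma \ref{lem:normal} lie in a finite set determined by the gradings of the generators. For all but finitely many $\rho$, the elements of this set have distinct weights. The two orders then give the same basis and arrows, and the string consists of the single unmatched element.
\end{proof}

\subsection{Values on torus knots}
Fix $\rho$ and a torus knot, and let $h$ be as in Observation \ref{obs:minima}. The weight of $P(m)$ is $h(m)+\rho g$. Both orders therefore compare the points $P(m)$ by the value of $h$. In a tie, the smaller $m$ is lower in the first order and higher in the second.

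Let $m_0<\dots<m_n$ be the minimizers of $h$. The part of the staircase between $v_{m_{i-1}}$ and $v_{m_i}$ is a rank one complex, which we call an \emph{excursion}. Up to a grading shift, it depends only on the pattern of elements of $S$ in $[m_{i-1},m_i-1]$.
\begin{lemma}\label{lem:excursions}
The value $\Phi_\rho(T_{p,q})$ is the sum of $\varphi$ over the excursions.
\end{lemma}
\begin{proof}
The generators of a staircase have distinct bigradings. So they form the only bihomogeneous basis of its reduction, and by Lemma \ref{lem:normal} this basis is adapted to both structures. The string is thus the path in the union of the two matchings.

Cut the staircase at $v_{m_0},\dots,v_{m_n}$ into an initial piece, the excursions and a final piece. Fix one of the two orders, and let $m$ be the valley of a given piece with $P(m)$ lowest. Over $\cO$, the piece is the direct sum of $\cO v_m$ and the kernel of the chain map that sends each $v_{m'}$ to $z^{P(m')-P(m)}v_m$ and each $w_{m'}$ to $0$. So $v_m$ is the unmatched generator of the piece.

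The lowest valley is $m_0$ for the initial piece and $m_n$ for the final piece. For an excursion, it is the left end in the first order and the right end in the second. The whole staircase is therefore the direct sum of all the kernels and of $\cO v_{m_0}$ or $\cO v_{m_n}$ respectively. In both orders, its matching is the union of the matchings of the pieces. The path from $v_{m_0}$ to $v_{m_n}$ is then the concatenation of the strings of the excursions.
\end{proof}

\begin{lemma}\label{lem:values}
Let $1\leq r\leq p/2$ be coprime to $p$.
\begin{enumerate}
\item If $\rho p\notin\Z$, then $\Phi_\rho(E(p,r))=0$.
\item $\Phi_{1/p}(E(p,r))=[(1,0)]$.
\item If $p\geq3$, then $\Phi_{2/p}(E(p,r))=[(2,1-r)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compare the excursions for $q=r$ and $q=p+r$ using Observation \ref{obs:minima}. The set $N_k$ is the same for both.

If $\rho p\notin\Z$, all minimizers lie in $[kq-p+1,kq]$, where $S$ agrees with $N_k$. Adding $p$ to $q$ translates this interval by $kp$, so the excursions do not change. This proves (1).

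If $\rho p=k+1$, then up to a constant $h$ agrees on $J_k$ with a $p$-periodic function determined by $N_k$. The interval $J_k$ contains a full period, so the minimizers of $h$ are the minimizers of the periodic function that lie in $J_k$. Adding $p$ to $q$ translates $J_k$ by $kp$ and lengthens it by $p$. Hence $\Phi_\rho(E(p,r))$ is the sum of $\varphi$ over the excursions in one period.

For $k=0$ there is one excursion, with $\partial w_1=Uv_0+V^{p-1}v_p$. In the second structure $v_p$ is unmatched, so the arrow is $w_1\to v_0$, of length $(1,0)$. This proves (2).

For $k=1$ and $p\geq3$ we have $N_1=\{0,r\}+p\Z$ with $r<p/2$. The periodic function is larger at $r$ than at $0$, by $1-2r/p$, so again there is one excursion. If $r=1$, it has $\partial w_2=U^2v_0+V^{p-2}v_p$ and contributes $[(2,0)]$. If $r\geq2$, it has
\[\partial w_1=Uv_0+V^{r-1}v_r,\qquad\partial w_{r+1}=Uv_r+V^{p-r-1}v_p.\]
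The entry $V^{r-1}$ has strictly smallest weight. Splitting it off leaves an entry $U^2V^{1-r}$ from $w_{r+1}$ to $v_0$. Since $v_p$ is unmatched in the second structure, this entry is the arrow counted by $\varphi$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and of the final statement]
In the free abelian group on the nontrivial positive torus knots, the elements $T_{p,p+q}-T_{p,q}$ with $p\geq2$ and $q\geq1$ form a basis. Indeed, every such torus knot is the first term of exactly one of them, and the second term has smaller genus. By part (1), each of these elements maps to one of the classes $E(p,r)$ in the statement. It remains to show that those classes are independent and span a direct summand.

For $p\geq3$, let $\psi_{p,r}$ be the coefficient of $[(2,1-r)]$ in $\Phi_{2/p}$. Let $\psi_{2,1}$ be the coefficient of $[(1,0)]$ in $\Phi_{1/2}$. By Lemma \ref{lem:finite}, these combine into a homomorphism
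\[\Psi\colon\Cloc\to\bigoplus_{(p,r)}\Z.\]
Lemma \ref{lem:values} gives $\psi_{p,r}(E(p,r'))=\delta_{rr'}$. If $p'<p$, then $\Phi_{2/p}(E(p',r'))$ is zero unless $p=2p'$, in which case it is $[(1,0)]$. Either way, $\psi_{p,r}(E(p',r'))=0$.

So the matrix of $\Psi$ on the classes $E(p,r)$ is triangular with respect to $p$, with identity blocks of finite size on the diagonal. The elements $\Psi(E(p,r))$ therefore form a basis of $\bigoplus\Z$. It follows that the classes $E(p,r)$ are independent and that $\Cloc$ is the direct sum of their span and $\ker\Psi$.
\end{proof}

\begin{remark}
The relations of Theorem \ref{thm:main} remain true after setting $UV=0$, that is, for $\varepsilon$-equivalence. The homomorphisms $\Phi_\rho$ use the full ring, so our argument does not decide whether torus knots satisfy further relations in that quotient.
\end{remark}

\begin{thebibliography}{DHST2}
\bibitem[All]{All} S. Allen, \emph{Using secondary Upsilon invariants to rule out stable equivalence of knot complexes}, Algebr. Geom. Topol. 20 (2020), 29--48.
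\bibitem[BL]{BL} M. Borodzik and C. Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma 2 (2014).
\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. 40 (1989).
\bibitem[DHST1]{DHST1} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).
\bibitem[DHST2]{DHST2} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{Homology concordance and knot Floer homology}, arXiv:2110.14803.
\bibitem[FK]{FK} P. Feller and D. Krcatovich, \emph{On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. 369 (2017).
\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys 23 (1968).
\bibitem[HHN]{HHN} S. Hancock, J. Hom and M. Newman, \emph{On the knot Floer filtration of the concordance group}, J. Knot Theory Ramifications 22 (2013).
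\bibitem[Hom]{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications 26 (2017).
\bibitem[KKP]{KKP} M. H. Kim, D. Krcatovich and J. Park, \emph{Links with nontrivial Alexander polynomial which are topologically concordant to the Hopf link}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem[KL]{KL} S.-G. Kim and C. Livingston, \emph{Secondary Upsilon invariants of knots}, Q. J. Math. 69 (2018), 799--813.
\bibitem[KP]{KP} M. H. Kim and K. Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, arXiv:1604.04037.
\bibitem[Lit]{Lit} R. A. Litherland, \emph{Signatures of iterated torus knots}, Lecture Notes in Math. 722, Springer, 1979.
\bibitem[N\'em]{Nem} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. 44 (2008).
\bibitem[OS1]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).
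\bibitem[OS2]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).
\bibitem[Pop]{Pop} D. Popovi\'c, \emph{Link Floer homologies split into snake complexes and local systems}, preprint, 2023.
\bibitem[Ras]{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, PhD thesis, Harvard University, 2003.
\bibitem[Wan]{Wan} S. Wang, \emph{A further note on the concordance invariants epsilon and Upsilon}, Proc. Amer. Math. Soc. 148 (2020), 893--899.
\bibitem[Xu]{Xu} X. Xu, \emph{On the secondary Upsilon invariant}, arXiv:1805.09376.
\bibitem[Zem]{Zem} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).
\end{thebibliography}

\end{document}
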